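\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newcommand{\hdim}{\dim_{\mathrm{H}}}

\title{A short proof of a theorem on finitely many base $q$ expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each $n\geq 3$, Baker and Bender found explicit intervals of bases $q\in(1,2)$ for which the points with exactly $n$ base $q$ expansions form a set of positive Hausdorff dimension.
We give a short, self-contained proof of their theorem, with longer intervals and a better dimension bound.
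In place of thickness and the intersection theorem of Falconer and Yavicoli, we use a separation property of the points with more than one expansion and a bisection argument.
\end{abstract}

\section{Introduction}

Fix $q\in(1,2)$ and write $I_q=[0,\frac{1}{q-1}]$.
For $\epsilon=(\epsilon_j)_{j=1}^\infty\in\{0,1\}^{\mathbb N}$ put
$$\pi_q(\epsilon)=\sum_{j=1}^\infty \epsilon_jq^{-j},$$
and call $\epsilon$ a \emph{base $q$ expansion} of this number.
The greedy algorithm shows that the image of $\pi_q$ is all of $I_q$.
Let $N(x)$ be the number of base $q$ expansions of a real number $x$, so that $N(x)=0$ exactly when $x\notin I_q$.
We are concerned with the sets
$$\mathcal U_q=\{x:N(x)=1\},\qquad \mathcal U_q^{(n)}=\{x:N(x)=n\},\qquad \mathcal B_n=\{q\in(1,2):\mathcal U_q^{(n)}\neq\emptyset\}.$$
For $k\geq2$, the \emph{$k$-Bonacci number} $q_k$ is the solution in $(1,2)$ of $q^{-1}+\cdots+q^{-k}=1$.

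The study of these expansions goes back to R\'enyi \cite{Renyi} and Parry \cite{Parry}.
Points with few expansions are rare.
Erd\H{o}s, Jo\'o and Komornik \cite{EJK} showed that if $q<q_2$ then every interior point of $I_q$ has uncountably many expansions, and Sidorov \cite{Sid03} showed that in any base $q\in(1,2)$ this holds for almost every point.
On the other hand, Glendinning and Sidorov \cite{GS} proved that $\hdim\mathcal U_q$ tends to $1$ as $q\to2$.

The sets $\mathcal B_n$ were studied by Sidorov \cite{Sid09}, who used Newhouse thickness to show that $[q_3,2)\subset\mathcal B_2$, and by Baker and Sidorov \cite{BS}, who found the least element of $\mathcal B_n$ for $n\geq3$.
It is also stated in \cite{Sid09} that each $\mathcal B_n$ contains all bases close enough to $2$.
Baker and Bender \cite{BB} report that they believe the proof of that statement to be flawed, and we neither use it nor settle it here.
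The main theorem of \cite{BB} provides explicit intervals in $\mathcal B_n$.

\begin{customthm}{A}[Baker and Bender]\label{thm:A}
Suppose that $m\geq1$ and $k$ are integers with
$$k\geq K_m=\left\lceil\frac{20}{19}\left(\log_{1.999}(m+2)+24\right)+4\right\rceil .$$
Then every $q$ with $|q-q_k|<q_k^{-(m+2)k-3}$ belongs to $\mathcal B_{m+2}$ and satisfies
$$\hdim\mathcal U_q^{(m+2)}\geq1-1024(m+2)^{\frac{20}{19}}q^{4-k}>0.$$
\end{customthm}

Our aim is to give a simpler proof.
The argument naturally yields the following stronger statement, from which Theorem \ref{thm:A} follows on taking $n=m+2$.

\begin{customthm}{A$'$}\label{thm:strong}
Suppose that $n,k\geq2$ are integers with $64nk\leq2^k$.
Then every $q$ with $|q-q_k|\leq2^{-(n-1)k-4}$ belongs to $\mathcal B_n$ and satisfies
$$\hdim\mathcal U_q^{(n)}\geq1-64n2^{-k}>0.$$
\end{customthm}

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
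\begin{tabular}{|c|c|c|c|c|}
\hline
$n$ & $K_{n-2}$ & Least $k$ in Theorem \ref{thm:strong} & Radius about $q_k$ & $\hdim\mathcal U_q^{(n)}$\\
\hline
3 & 31 & 12 & $2^{-28}$ & $\geq 61/64$\\
4 & 32 & 12 & $2^{-40}$ & $\geq 15/16$\\
5 & 32 & 12 & $2^{-52}$ & $\geq 59/64$\\
6 & 32 & 13 & $2^{-69}$ & $\geq 61/64$\\
7 & 33 & 13 & $2^{-82}$ & $\geq 121/128$\\
\hline
\end{tabular}
\caption{The first interval in $\mathcal B_n$ given by Theorem \ref{thm:strong}, for small $n$.}
\end{table}

When both theorems apply, the interval in Theorem \ref{thm:strong} is longer by a factor of about $2^{k-1}$.
For $n=3$ and $k\geq12$ it also contains the interval in the second result of Baker and Bender \cite[Theorem B]{BB}, which concerns $\mathcal B_3$ alone.
The cases $k=9,10,11$ of that second result are not reproved here.

From \cite[Subsection 2.2]{BB} we keep the idea that near $q_k$ each block of $k$ digits can be made to add one expansion, which reduces the problem to intersecting $n$ affine copies of $\mathcal U_q$.
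To show that the intersection is large, Baker and Bender pass to a Cantor subset of $\mathcal U_q$ whose gaps and thickness are known from \cite{GS,Sid09}.
They trim its copies, compare their endpoints according to the sign of $q-q_k$, and apply a theorem of Falconer and Yavicoli \cite[Theorem 6]{FY}, whose proof rests on a variant of Schmidt's game.
None of these steps is needed below.
We arrange for the copies to be small translates of $\mathcal U_q$ itself, and the only thing we need to know about $\mathcal U_q$ is Lemma \ref{lem:separation}.

The bisection in Lemma \ref{lem:bisection} is the weight argument of Miller \cite{Miller}, in the form that Rosenfeld and Shen \cite{RS} apply to dyadic intervals to reprove a theorem of Peres and Schlag \cite{PS}.
The generalised Cantor sets of Badziahin and Velani \cite{BV} are closely related.
We obtain a dimension bound from this argument by treating a hypothetical cover as one more family of intervals to be avoided.
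This is in the spirit of the potential games of \cite{BHNS,BFS}, and we claim no novelty for the device.
The proofs below use no result from any of these papers.

Section \ref{sec:prelim} contains the bisection lemma and the reduction to translates of $\mathcal U_q$.
We prove Theorem \ref{thm:strong} in Section \ref{sec:strong} and deduce Theorem \ref{thm:A} in Section \ref{sec:A}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Bisection and Hausdorff dimension}

We write $|X|$ for the diameter of $X\subset\mathbb R$.
Given a compact interval $B$ of positive length, the \emph{level $i$ intervals} are the $2^i$ closed intervals of length $2^{-i}|B|$ obtained by bisecting it $i$ times.
Note that a set of diameter less than $2^{-i}|B|$ meets at most two of them.

\begin{lemma}\label{lem:bisection}
Let $M,r$ be positive integers with $4Mr\leq2^r$, and let $F_0,F_1,\ldots\subset\mathbb R$.
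Suppose that, for every $i\geq0$, each level $i$ interval contains at most $M$ level $i+r$ intervals that meet $F_i$.
Then $E=B\setminus\bigcup_iF_i$ satisfies $\hdim E\geq1-4M2^{-r}$.
\end{lemma}

\begin{proof}
Rescale so that $|B|=1$, and put $s=1-4M2^{-r}$.
By hypothesis $r(1-s)\leq1$ and $r\geq4$.
Hence $0<s<1$ and
\begin{equation}\label{eq:s}
1+M2^{-rs}\leq1+2M2^{-r}=1+\tfrac12(1-s)\leq2^{1-s}.
\end{equation}

Suppose that $\hdim E<s$.
Then $E$ is covered by countably many nonempty open intervals $V$ with $\sum|V|^s<\frac14$.
For each $V$, take the $i\geq0$ with $2^{-i-1}\leq|V|<2^{-i}$ and \emph{mark} the level $i$ intervals that meet $V$, of which there are at most two.
More intervals will be marked as we go.
At any moment, the \emph{weight} of an interval $A$ of any level is
$$W(A)=\sum_{D\subset A,\ D\text{ marked}}\left(\frac{|D|}{|A|}\right)^s.$$
An interval of weight less than $1$ is not marked.
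Initially $W(B)\leq2\cdot2^s\sum|V|^s<1$, and we set $A_0=B$.

At step $i$ we are given a level $i$ interval $A_i$ of weight less than $1$.
Mark its level $i+r$ subintervals that meet $F_i$.
By \eqref{eq:s} we now have $W(A_i)<2^{1-s}$.
As $A_i$ itself is still unmarked, each marked interval inside it lies in exactly one of its halves, so the weights of the two halves add up to $2^sW(A_i)<2$.
Let $A_{i+1}$ be a half of weight less than $1$.

Let $x$ be the common point of the intervals $A_i$, each of which was unmarked when chosen.
If $x$ were in $F_i$, then $A_{i+r}$ would have been marked at step $i$.
So $x\in E$, and $x$ lies in some $V$.
But then one of the $A_i$ was marked at the outset, a contradiction.
\end{proof}

\subsection{A sufficient condition for $q\in\mathcal B_n$}

Given $q\in(1,2)$ and $k\geq2$, define
$$\delta=\frac{2-q}{q-1},\qquad \eta=1-\sum_{i=1}^kq^{-i},\qquad c_j=\eta\sum_{i=1}^jq^{ik},\qquad h(y)=q^{-k}y-\eta.$$
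Thus $I_q=[0,1+\delta]$, $c_0=0$, and the $j$th iterate of $h$ is $h^j(z)=q^{-jk}(z-c_j)$.
The next proposition is a rescaled form of the reduction in \cite{BB}.
It shows that $q\in\mathcal B_n$ as soon as the translates $\mathcal U_q+c_j$, $0\leq j<n$, have a common point in $[\frac14,\frac34]$.

\begin{proposition}\label{prop:count}
Suppose that $\delta<\frac14$ and that $|c_j|<\frac14$ for $0\leq j<n$.
Then for all $z\in[\frac14,\frac34]$,
$$N(1+h^n(z))=\sum_{j=0}^{n-1}N(z-c_j).$$
\end{proposition}

\begin{proof}
Sorting expansions by their first digit gives $N(x/q)=N(x)+N(x-1)$ for all real $x$.
Since $N$ vanishes outside $[0,1+\delta]$, the map $\phi(x)=(1+x)/q$ and the map $x\mapsto x/q$ satisfy
\begin{equation}\label{eq:moves}
N(\phi(x))=N(x)\quad\text{if }x>\delta,\qquad\qquad N(x/q)=N(x)\quad\text{if }x<1.
\end{equation}
Let $y\geq0$.
We have $1+h(y)=\phi^k(y)$, and $\phi^i(y)\geq1/q>\delta$ for all $i\geq1$.
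So the first rule in \eqref{eq:moves}, used $k-1$ times, gives
$$N(1+h(y))=N(\phi(y))=N(1+y)+N(y).$$
For $0\leq j<n$ we have $0<z-c_j<1$.
We may therefore take $y=h^j(z)=q^{-jk}(z-c_j)$, and the second rule shows that $N(y)=N(z-c_j)$.
Hence
$$N(1+h^{j+1}(z))=N(1+h^j(z))+N(z-c_j).$$
The result follows by induction, starting from $N(1+z)=0$, which holds because $z>\delta$.
\end{proof}

\section{Proof of Theorem \ref{thm:strong}}\label{sec:strong}

\subsection{Proof outline}

We sort the points outside $\mathcal U_q$ by the first place at which their expansions disagree.
Each of the resulting sets consists of clusters that are smaller, by a factor $\delta\approx2^{-k}$, than the distances between them.
Only two of these sets matter at any one dyadic scale, so Lemma \ref{lem:bisection} lets us avoid $n$ translates of all of them at once.
Proposition \ref{prop:count} then turns the surviving points into points with exactly $n$ expansions.

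\subsection{The structure of $I_q\setminus\mathcal U_q$}

For $t\geq0$, let $H_t$ be the set of $x\in I_q$ for which the longest prefix common to all expansions of $x$ has length $t$.
Then $I_q\setminus\mathcal U_q=\bigcup_{t\geq0}H_t$.

\begin{lemma}\label{lem:separation}
If $x,x'\in H_t$ and $|x-x'|\leq q^{-t-1}$, then $|x-x'|\leq\delta q^{-t-1}$.
\end{lemma}

\begin{proof}
For a finite word $u$, write $\pi_q(u)=\pi_q(u0^\infty)$.
The points having an expansion that begins with $u$ form the interval $[\pi_q(u),\pi_q(u1^\infty)]$.
Let $w$ and $w'$ be the prefixes of length $t$ belonging to $x$ and $x'$.
The point $x$ has expansions beginning with both $w1$ and $w0$, so
\begin{equation}\label{eq:hole}
\pi_q(w)+q^{-t-1}\leq x\leq\pi_q(w)+(1+\delta)q^{-t-1},
\end{equation}
and likewise for $x'$ and $w'$.
If $w=w'$ we are done.

Otherwise we may assume that, for some word $v$, $w$ begins with $v0$ and $w'$ begins with $v1$.
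Then $x\leq\pi_q(v1^\infty)$, yet no expansion of $x$ begins with $v1$, so $x<\pi_q(v1)$.
By \eqref{eq:hole}, $x'\geq\pi_q(v1)+q^{-t-1}$.
Hence $x'-x>q^{-t-1}$, contrary to assumption.
\end{proof}

\subsection{Bounding $\delta$ and $c_j$}

\begin{lemma}\label{lem:bounds}
Let $n,k\geq2$ with $64nk\leq2^k$.
Then $q_k>2(1-2^{-k})$.
If $|q-q_k|\leq2^{-(n-1)k-4}$, then
$$1.999<q<2,\qquad\delta<2^{1-k},\qquad|c_j|<\tfrac14\quad(0\leq j<n).$$
\end{lemma}

\begin{proof}
The hypothesis forces $k\geq11$.
Let $\sigma(x)=\sum_{i=1}^kx^{-i}$, so that $\sigma(q_k)=1$ and $\sigma(2)=1-2^{-k}$.
For $1<x\leq2$,
$$\tfrac23<\tfrac14+\tfrac28+\tfrac3{16}\leq-\sigma'(x)\leq(x-1)^{-2}.$$
The mean value theorem gives $2-q_k<\frac32\,2^{-k}$, which proves the first claim and shows that $q_k>1.999$.
On $[1.999,2]$ we have $|\sigma'|<2$, so also $2-q_k>\frac12\,2^{-k}$.
As $|q-q_k|\leq\frac1{16}2^{-k}$, it follows that $0<2-q<\frac{25}{16}2^{-k}<0.001$, and hence $\delta<2^{1-k}$.
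Finally, $|\eta|=|\sigma(q_k)-\sigma(q)|\leq2|q-q_k|\leq2^{-(n-1)k-3}$, while $\sum_{i=1}^{n-1}q^{ik}<2^{(n-1)k+1}$.
Therefore $|c_j|<\frac14$ for $j<n$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:strong}}

\begin{proof}
We use the bounds of Lemma \ref{lem:bounds} throughout.
Take $B=[\frac14,\frac34]$, whose level $i$ intervals have length $2^{-i-1}$, and let $r=k-2$ and $M=4n$.
Then $4Mr\leq16nk\leq2^r$.
For $i\geq0$ put
$$T_i=\{t\geq0:2^{-i-1}\leq q^{-t-1}<2^{-i}\},\qquad F_i=\bigcup_{t\in T_i}\ \bigcup_{j=0}^{n-1}(H_t+c_j).$$
Every $t\geq0$ belongs to some $T_i$, and each $T_i$ has at most two elements because $q^2>2$.

Let $A$ be a level $i$ interval and let $t\in T_i$.
Since $|A|\leq q^{-t-1}$, Lemma \ref{lem:separation} shows that $A\cap(H_t+c_j)$ has diameter at most
$$\delta q^{-t-1}<2^{1-k}2^{-i}=2^{-(i+r)-1}.$$
It therefore meets at most two level $i+r$ intervals.
There are at most $2n$ pairs $(t,j)$, so at most $M$ level $i+r$ subintervals of $A$ meet $F_i$.
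By Lemma \ref{lem:bisection}, the set $E=B\setminus\bigcup_iF_i$ satisfies
$$\hdim E\geq1-4M2^{-r}=1-64n2^{-k}\geq1-1/k>0.$$

If $z\in E$ and $0\leq j<n$, then $z-c_j$ lies in $(0,1)\subset I_q$ and in no $H_t$, so $N(z-c_j)=1$.
By Proposition \ref{prop:count}, the similarity $z\mapsto1+h^n(z)$ maps $E$ into $\mathcal U_q^{(n)}$.
Hence $\hdim\mathcal U_q^{(n)}\geq\hdim E>0$, and in particular $q\in\mathcal B_n$.
\end{proof}

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

It remains only to compare constants.

\begin{proof}
Let $n=m+2$.
The condition $k\geq K_m$ gives $n\leq1.999^{\frac{19}{20}(k-4)-24}$, so $k>28$ and
\begin{equation}\label{eq:n}
n^{\frac{20}{19}}\leq1.999^{k-28}.
\end{equation}
In particular $n\leq2^{\frac{19}{20}(k-28)}$.
Since $k\leq20\cdot2^{k/20}$, we obtain $64nk\leq1280\cdot2^{k-26}<2^k$.
By the first claim of Lemma \ref{lem:bounds} and Bernoulli's inequality,
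$$q_k^{nk}\geq2^{nk}(1-nk2^{-k})\geq2^{nk-1}.$$
Thus $|q-q_k|<q_k^{-nk-3}$ implies $|q-q_k|<2^{1-nk}\leq2^{-(n-1)k-4}$, and Theorem \ref{thm:strong} applies.
It gives $q\in\mathcal B_n$ and $\hdim\mathcal U_q^{(n)}\geq1-64n2^{-k}$.
Finally, $1.999<q<2$ by Lemma \ref{lem:bounds}, so \eqref{eq:n} yields
$$64n2^{-k}\leq1024\,n^{\frac{20}{19}}q^{4-k}\leq1024\cdot1.999^{-24}<1.$$
These are the two inequalities required in Theorem \ref{thm:A}.
\end{proof}

The same use of Bernoulli's inequality shows that $q_k^{-2k-6}\leq2^{-2k-4}$ for $k\geq12$.
The left side is the radius in \cite[Theorem B]{BB}, which justifies the comparison made in the introduction.

\end{document}
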